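\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Sharp dispersive estimates in four dimensions]{Sharp dispersive estimates for four dimensional Schr\"odinger operators with obstructions at zero energy}
\author{Claude}
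\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ on $\R^4$ with $|V(x)|\les\la x\ra^{-\beta}$, and let $\chi$ be a smooth compactly supported cut-off. For $\beta>\frac52$ and any type of obstruction at zero energy, we construct an operator $F_t$ of rank at most five such that
$$\|e^{itH}\chi(H)P_{ac}-F_t\|_{L^1\to L^\infty}\les t^{-2},\qquad t>2.$$
The rank is one if there is a resonance but no eigenvalue. The same estimate holds with the rate $t^{-2}\log t$ for $\beta=\frac52$, and with the rate $t^{\frac12-\beta}$ for $2<\beta<\frac52$. We show that the rank and all three rates are optimal, and we find the leading term of the evolution. We also obtain a corresponding estimate for the wave equation.
\end{abstract}

\maketitle

\section{Introduction}

The kernel of $e^{-it\Delta}$ on $\R^n$ has modulus $(4\pi|t|)^{-n/2}$, so free Schr\"odinger waves with integrable data decay uniformly at the rate $|t|^{-n/2}$. Since the work of Journ\'e, Soffer and Sogge \cite{JSS}, much effort has gone into deciding when this remains true for $e^{itH}P_{ac}(H)$, where $H=-\Delta+V$ and $V$ is a real potential with
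\begin{equation}\label{decay}
|V(x)|\les\la x\ra^{-\beta}.
\end{equation}
For $n\ge4$ the estimate can fail at high energies unless $V$ has some smoothness \cite{GV}. At bounded energies it depends on the size of $\beta$ and on the behavior of $H$ at zero.

We study the bounded energy problem for $n=4$ and $\beta>2$. Fix a real $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, whose support need not be small, and put
$$\cU_t=e^{itH}\chi(H)P_{ac}(H).$$
Let $\cN$ be the space of bounded solutions of $H\psi=0$ that tend to zero at infinity. Zero is \emph{regular} if $\cN=\{0\}$, and there is a \emph{resonance} if $\cN\not\subset L^2$. Set
$$d_0=\dim\cN/(\cN\cap L^2),\qquad d_1=\dim\Big\{\int_{\R^4}xV\psi\,dx:\ \psi\in\cN\cap L^2\Big\},\qquad d=d_0+d_1.$$
Then $d_0\le1$ and $d_1\le4$, see Section~\ref{sec:spec}.

When zero is regular, Moulin and Vodev \cite{MV} proved the low energy $t^{-2}$ bound for a class of potentials that includes \eqref{decay} with $\beta>3$. They conjectured that $\beta>\frac{n+1}2=\frac52$ is enough. When zero is not regular, the decay between weighted $L^2$ spaces was found by Jensen \cite{Jen}. Erdo\u{g}an, Goldberg and Green \cite{EGG} proved the global bound
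\begin{equation}\label{EGG}
\|\cU_t-F_t\|_{L^1\to L^\infty}\les t^{-1},\qquad \|F_t\|_{L^1\to L^\infty}\les1/\log t.
\end{equation}
For a resonance alone they assume $\beta>4$, and $F_t$ has rank one. If zero is an eigenvalue they assume $\beta>8$, and $F_t$ has rank at most two and vanishes when there is no resonance. Green and Toprak \cite{GT} continued this expansion, with remainders of order $t^{-1-}$ between weighted spaces. They also proved $\|\cU_t\|_{L^1\to L^\infty}\les t^{-2}$ for an eigenvalue with $d=0$ and $\beta>12$. For the related $L^p$ theory of the wave operators see \cite{GG,Yaj4,CMY}.

In three dimensions one recovers the full free rate after removing a finite rank term from the evolution, see \cite{ES,Yaj,Bec}. We prove that this is also true in four dimensions. Define
$$\rho_\beta(t)=\begin{cases}t^{-2},&\beta>\frac52,\\ t^{-2}\log t,&\beta=\frac52,\\ t^{\frac12-\beta},&2<\beta<\frac52.\end{cases}$$
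We write $\la f,g\ra=\int fg$, without conjugation, and $(f\otimes g)u=\la g,u\ra f$.

\begin{theorem}\label{thm:main}
Assume \eqref{decay} with $\beta>2$. There are operators $F_t$ of rank at most $d$ such that
\begin{equation}\label{main}
\|\cU_t-F_t\|_{L^1\to L^\infty}\les\rho_\beta(t),\qquad t>2.
\end{equation}
Moreover, the following hold in the norm of $L^1\to L^\infty$.
\begin{enumerate}[i)]
\item If there is a resonance, let $\psi_0\in\cN$ be orthogonal to $\cN\cap L^2$, with $\int V\psi_0=-1$. Then
$$\cU_t=\frac{16\pi^2}{\log t}\,\psi_0\otimes\psi_0+O\big((\log t)^{-2}\big),$$
and $\cU_t$ is within $O(t^{-1})$ of an operator of rank one.
\item If there is no resonance, let $\Psi_l=\sum_j\la\psi_j,x_lV\ra\psi_j$, where $\{\psi_j\}$ is a real orthonormal basis of $\cN$. Then
$$\cU_t=\frac{i}{64\pi^2t}\sum_{l=1}^4\Psi_l\otimes\Psi_l+O\Big(\frac1{t\log t}\Big).$$
\end{enumerate}
\end{theorem}

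Parts i) and ii) give \eqref{EGG} for all $\beta>2$, with rank at most one in every case. For a resonance alone $d=1$, so \eqref{main} improves $t^{-1}$ to $t^{-2}$ with no increase in rank and with $\beta>\frac52$ in place of $\beta>4$. When $d=0$ we have $F_t=0$. This lowers the condition $\beta>12$ of \cite{GT} to $\beta>\frac52$, and it confirms the exponent predicted in \cite{MV} for bounded energies in dimension four.

To state the optimality of these bounds, let $\sigma_n(t)$ be the distance in $L^1\to L^\infty$ from $\cU_t$ to the operators of rank at most $n$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[i)]
\item For every $V$ satisfying \eqref{decay} with $\beta>\frac52$, every fixed $n\geq0$ and all large $t$,
$$\sigma_n(t)\approx\begin{cases}1/\log t,&n<d_0,\\ t^{-1},&d_0\le n<d,\\ t^{-2},&n\ge d.\end{cases}$$
The first two lines hold for all $\beta>2$.
\item For each $2<\beta\le\frac52$ there is a smooth $V$ satisfying \eqref{decay}, with zero regular, such that $\limsup_{t\to\infty}\sigma_n(t)/\rho_\beta(t)>0$ for every $n$.
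\item There is a smooth $V$ satisfying \eqref{decay} with $\beta=2$ for which even the bound $\|\cU_t\|_{L^1\to L^\infty}\les1/\log t$ is false.
\end{enumerate}
\end{theorem}

We prove nothing new about high energies. Cardoso, Cuevas and Vodev \cite[Theorem 1.1]{CCV} showed that, under the hypothesis of the next corollary, $e^{itH}$ smoothly cut off to energies $\ge a>0$ is $O(t^{-2})$ from $L^1$ to $L^\infty$. Adding their estimate to \eqref{main} removes the cut-off.

\begin{corollary}
Assume \eqref{decay} with $\beta>3$, and suppose that for some $k>\frac12$ one has $|V(x)-V(x')|\les\la x\ra^{-\beta}|x-x'|^k$ whenever $|x-x'|\le1$. Then $\|e^{itH}P_{ac}(H)-F_t\|_{L^1\to L^\infty}\les t^{-2}$ for $t>2$, with $F_t$ of rank at most $d$.
\end{corollary}

The proofs start from Stone's formula. With $R(\lambda)=(H-\lambda^2-i0)^{-1}$ and real $g,g'\in L^2$ of compact support,
\begin{equation}\label{Stone}
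\la\cU_tg,g'\ra=\frac2\pi\int_0^\infty e^{it\lambda^2}\lambda\chi(\lambda^2)\,\im\la R(\lambda)g,g'\ra\,d\lambda.
\end{equation}
The assumption $\beta>2$ does not allow high order expansions of the resolvent. Instead we make zero regular by a finite rank perturbation, a device parallel to that of Jensen and Nenciu \cite{JN}. At frequency $\lambda$ we expand only the part of the problem in $|x|\les1/\lambda$, and we restore the rest of $V$ one dyadic shell at a time. The resulting terms are measured in a Wiener algebra, as in \cite{GS,BG,Bec}. We also factor out outgoing phases, an idea used in \cite{GS,Vasy}. The example in Theorem~\ref{thm:sharp} ii) follows Goldberg and Visan \cite{GV} in matching $V$ to the phase of the first Born term, here at large distances and bounded frequency.

The same spectral estimates apply to the wave equation. For $\beta>\frac52$ the next theorem gives the free rate $t^{-3/2}$, in place of the rate $t^{-1}$ in \cite{EGG}. The regular case at low frequency was treated in \cite{Mou}.

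\begin{theorem}\label{thm:wave}
Assume \eqref{decay} with $\beta>2$. For $t>2$, each of the operators
$$\cos(t\sqrt H)\chi(H)P_{ac}(H),\qquad \frac{\sin(t\sqrt H)}{\sqrt H}\chi(H)P_{ac}(H)$$
is within $O(t^{1/2}\rho_\beta(t))$, in $L^1\to L^\infty$, of an operator of rank at most $2d$.
\end{theorem}

Section~\ref{sec:exp} contains the basic resolvent bounds, and Section~\ref{sec:reg} estimates the regularized resolvent. Theorems~\ref{thm:main}, \ref{thm:wave} and \ref{thm:sharp} are proved in Sections~\ref{sec:zero}, \ref{sec:wave} and \ref{sec:sharp}. The facts we need about $\cN$ are established in Section~\ref{sec:spec}.

\section{Resolvent estimates around zero}\label{sec:exp}

We may assume $2<\beta<3$. Put $\eps=(\beta-2)/3$ and $\rho=\rho_\beta$. The letters $h,M,N$ denote powers of two, $B_N=\{|x|<N\}$, and $\Omega_N=B_{2N}\setminus B_N$. We work on the intervals $\lambda\in I_h=[h/2,2h]$ with $h\le h_1$, where $h_1$ is fixed and large in terms of the support of $\chi$. Set
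$$\ell=1+|\log h|,\qquad D=h\partial_\lambda.$$
For scalar, vector or operator valued $k$, we write $k=\tO(a)$ if $\|D^jk\|\les a$ on $I_h$ for $0\le j\le3$. In particular $e^{i\lambda L}=\tO(1)$ if $|L|\les1/h$. We also need a larger class.

\begin{defin}
Fix $y,y'\in\R^4$. For $T\ge2$ let
$$\eta_h(T)=h^\eps+\frac1T+\sum_L\min\Big(\frac T{hL},\frac{hL}T\Big),\qquad w_h(T)=T^{\frac12}\rho(T)\eta_h(T),$$
where $L$ runs over the nonzero numbers among $|y|,|y'|,|y-y'|$. We write $k=\cO(a)$ if there is a measure $\nu$ with
\begin{equation}\label{rep}
k(\lambda)=\int_\R e^{is\lambda/h}\,d\nu(s),\qquad\lambda\in I_h,
\end{equation}
such that $|\nu|(\R)\les a$ and $|\nu|(\{|s|>T\})\les a\,w_h(T)$ for $T\ge2$.
\end{defin}

All implied constants are independent of $h,y,y'$. Replacing $y$ or $y'$ by $0$ makes the condition stronger.

\begin{lemma}\label{lem:osc}
\begin{enumerate}[i)]
\item The class $\cO(a)$ is closed under conjugation and contains $\tO(a)$. Also $\cO(a)\cO(b)=\cO(ab)$, and $(1+\cO(a))^{-1}=\cO(1)$ for small $a$, for matrices as well as scalars. Finally $e^{\pm i\lambda L}\la hL\ra^{-3/2}=\cO(1)$ for $L\in\{|y|,|y'|,|y-y'|\}$.
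\item Let $I(t)=\int_0^\infty e^{it\lambda^2}\lambda\chi(\lambda^2)k(\lambda)\,d\lambda$, $t>2$. If $k=\cO(h^2)$ for all $h\le h_1$, then $|I(t)|\les\rho(t)$. If $k=\cO(h^p\ell^{-q})$ with $-2<p\le1$ and $q\ge0$, then $|I(t)|\les t^{-1-\frac p2}(\log t)^{-q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w_h(T/2)\les w_h(T)$ for $T\ge4$, and $w_h(T)\gtrsim T^{-5/2}$. If $|s+s'|>T$ then $|s|>T/2$ or $|s'|>T/2$. This gives the product rule, and the inverse is a Neumann series. If $k=\tO(a)$, extend $k(h\mu)$ from $[\frac12,2]$ to an element of $H^3(\R)$. By Cauchy--Schwarz, its Fourier transform has mass $\les aT^{-5/2}$ on $|s|>T$. For the last claim in i) take $\nu=\la hL\ra^{-3/2}\delta_{\pm hL}$, and note that $(hL)^{-3/2}\le T^{-3/2}\,T/(hL)$ when $T<hL$.

For ii), insert a partition of unity $\sum_h\zeta(\lambda/h)$ with $\zeta\in C_c^\infty(\frac12,2)$, and put $\tau=h^2t$. If $k=\cO(a)$, the piece at scale $h$ is
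$$h^2\iint e^{i\tau\mu^2+is\mu}\mu\chi(h^2\mu^2)\zeta(\mu)\,d\mu\,d\nu(s).$$
It is always $O(h^2a)$. For $\tau\ge4$, the $\mu$ integral is $O(\tau^{-1/2})$ by van der Corput's lemma, and it is $O(\tau^{-3})$ if $|s|\le\tau/2$. Hence the piece is $O(h^2a\,\rho(\tau)\eta_h(\tau))$. The first bound follows from
$$h^4\rho(h^2t)\les\rho(t),\qquad\sum_{h^2t\ge4}\eta_h(h^2t)\les1.$$
The second follows from $\rho(\tau)\eta_h(\tau)\les\tau^{-\frac32-\eps}$, since the sum is then dominated by $h\approx t^{-1/2}$.
\end{proof}

The free resolvent $R_0=(-\Delta-\lambda^2-i0)^{-1}$ is convolution with $\frac{i\lambda}{8\pi r}H_1^{(1)}(\lambda r)$, where $r=|x|$. We identify convolution operators with their kernels. Let $\Lambda(r)=r^{-2}+h^{1/2}r^{-3/2}$. The standard properties of Hankel functions \cite{AS} give
\begin{equation}\label{R0large}
R_0=e^{i\lambda r}\tO(\Lambda(r)),\qquad \nabla^nR_0=e^{i\lambda r}\tO(h^{n+\frac12}r^{-\frac32})\quad\text{if }hr\gtrsim1.
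\end{equation}
For $hr\les1$ they give
\begin{equation}\label{R0small}
R_0=G_0+\lambda^2(G_1+\gamma(\lambda))+G_2,\qquad\nabla^nG_2=\tO\big(h^4r^{2-n}(1+|\log hr|)\big),\quad n\le2,
\end{equation}
where, with a real constant $c$,
$$G_0=\frac1{4\pi^2r^2},\qquad G_1=-\frac{\log r}{8\pi^2},\qquad\gamma(\lambda)=-\frac{\log\lambda}{8\pi^2}+c+\frac i{16\pi}.$$
We also have
\begin{equation}\label{Gamma}
\Gamma:=\im R_0=\frac{\lambda^2}{32\pi^3}\int_{S^3}e^{i\lambda\omega\cdot x}\,d\omega.
\end{equation}

Let $Y$ be the space with norm $\|u\|_Y=\sup_{N\ge1}N^{-1/2}\|u\|_{L^2(B_N)}$. We use the Agmon--H\"ormander bound \cite{AH} in the form
\begin{equation}\label{AH}
\|R_0\one_{B_M}\|_{L^2\to Y}\les\lambda^{-1}M^{\frac12},\qquad\lambda M\gtrsim1.
\end{equation}
This follows from the case $\lambda=1$ by scaling. Balls of radius less than $1/\lambda$ are covered by interior $H^2$ regularity and the embedding $H^2\subset L^{8/3}$. The point of the next lemma is that the derivatives cost only powers of the radius of the source.

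\begin{lemma}\label{lem:K}
Let $K=e^{-i\lambda|x|}R_0e^{i\lambda|x|}$. For $M\ge1$ and $j\ge0$,
$$\|D^jK\one_{B_M}\|_{L^2\to Y}\les M^{\frac32}\la hM\ra^{j-1}.$$
\end{lemma}

\begin{proof}
From $L^2(B_M)$ to $Y$, convolution with $r^{-3/2}$, $r^{-2}$, $r^{-5/2}$ has norm $\les M^2$, $M^{3/2}$, $M$ respectively. The first bound is Minkowski's inequality. The other two follow from H\"older's inequality and the Hardy--Littlewood--Sobolev inequality with target $L^{8/3}$.

The kernel of $K\one_{B_M}$ is $e^{i\lambda\theta}a(\lambda,|x-z|)$, where $a=e^{-i\lambda r}R_0$ and $\theta=|x-z|-|x|+|z|\in[0,2M]$. If $hM\le1$, its derivatives $D^j$ are $O(r^{-2}+M^{-1/2}r^{-3/2})$, which proves the lemma in this case.

Let $hM\ge1$. Since $|x|=c\int_{S^3}|\omega\cdot x|\,d\omega$, we have
$$|x-z|-|x|=c\int_{S^3}\int_0^{\omega\cdot z}\operatorname{sgn}(p-\omega\cdot x)\,dp\,d\omega.$$
So for $|z|<M$, $\theta$ is a superposition, of total mass $O(M)$, of products $u(x)v(z)$ with $|u|,|v|\le1$. Multiplying a kernel by $\theta$ therefore increases its $L^2(B_M)\to Y$ norm by at most $CM$. The Hankel asymptotics give, for $n\ge1$ and all $r>0$,
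$$D^na=c_n(\lambda/h)\,a+O(h^{-\frac12}r^{-\frac52})$$
with bounded $c_n$. By \eqref{AH}, the kernel $(h\theta)^{j-n}e^{i\lambda\theta}D^na$ has norm
$$\les(hM)^{j-n}\big(h^{-1}M^{\frac12}+\one_{n\ge1}h^{-\frac12}M\big)\les M^{\frac32}(hM)^{j-1}.$$
Now apply the Leibniz rule.
\end{proof}

By Lemma~\ref{lem:modes} below, $\cN$ has a real basis $\{\psi_j\}$ with orders $m_j\in\{0,1,2\}$ and the following properties. Put $f_j=-V\psi_j$. Then $\psi_j=G_0f_j$,
\begin{equation}\label{modes}
|\psi_j|\les\la x\ra^{-2-m_j},\qquad|f_j|\les\la x\ra^{-4-m_j-3\eps},\qquad\int x^\alpha f_j=0\quad\text{for }|\alpha|<m_j.
\end{equation}
The index $j=0$ occurs only if there is a resonance. It is the only index of order zero, and $\int f_0=1$. We have $\la\psi_j,\psi_k\ra=\delta_{jk}$ unless $j=k=0$. There are $d_1$ indices of order one, and for these the vectors $p_j=\int xf_j$ are linearly independent. Statements about indices that do not occur are to be omitted.

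For $N\ge\frac12$, Taylor's formula at the origin and \eqref{modes} give
\begin{equation}\label{moment}
\Big|\int_{B_N}f_jF\Big|\les N^{-m_j}\max_{n\le m_j}N^n\|\nabla^nF\|_{L^\infty(B_N)}.
\end{equation}
Indeed $|x|^{m_j}f_j\in L^1$, and the moments of $f_j$ over $B_N$ of order $n<m_j$ are $O(N^{n-m_j})$.

Choose real $\phi_j\in C_c^\infty$ with $\la\phi_j,\psi_k\ra=\delta_{jk}$, and let $\Pi=\sum_j\phi_j\otimes\phi_j$. We distinguish two ranges of frequency, separated by a small constant $h_0$.
\begin{itemize}
\item For $h\le h_0$, let $W=V+\Pi$, $W_N=V\one_{B_N}+\Pi$ and $N_*=1/h$.
\item For the finitely many $h_0<h\le h_1$, let $W=V$ and $W_N=V\one_{B_N}$, and let $N_*$ be a large constant chosen after $h_0$.
\end{itemize}
In both ranges $N_*\approx1/h$. We take $h_0$ so small that the $\phi_j$ are supported in $B_{1/h_0}$. A subscript $*$ stands for $N_*$.

\begin{lemma}\label{lem:inv}
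For $h_0$ and $N_*$ as above, $(1+R_0W_N)^{-1}$ is bounded on $Y$ uniformly in $h$, $\lambda\in I_h$ and $N_*\le N\le\infty$. Moreover $(1+R_0W_*)^{-1}=\tO(1)$ on $L^\infty(B_{8N_*})$, and $(1+W_*R_0)^{-1}=\tO(1)$ on $L^1(B_*)$.
\end{lemma}

\begin{proof}
Let $X=\la x\ra^{(\beta-1)/2}L^2\supset Y$. By Lemma~\ref{lem:K} and $\sum_{M\ge1}M^{1-\beta/2}<\infty$, the operators $R_0W_N:X\to Y$ are uniformly bounded. For the same reason $R_0W_N$ and $\one_{B_N}R_0W_N$ converge to $R_0W$ in the operator norm on $X$, uniformly in $0\le\lambda\le2h_1$. Hence $R_0W$ is compact on $X$ and norm continuous in $\lambda\ge0$. Since
$$(1+R_0W_N)^{-1}=1-R_0W_N(1+R_0W_N)^{-1},$$
it suffices to invert on $X$.

For $\lambda>0$, the operator $1+R_0V$ is invertible on $X$ and $R=(1+R_0V)^{-1}R_0$. This is Agmon's limiting absorption principle \cite{Agmon} together with Kato's theorem that $H$ has no positive eigenvalues \cite{Kato}. It proves the first claim for $h>h_0$ once $N_*$ is large. The $L^\infty$ claim in this range follows from the Fredholm alternative, because a null vector on $B_{8N_*}$ extends to a null vector in $X$.

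Now let $W=V+\Pi$. The operator $G_0W$ is compact on $X$ and on $L^\infty$. Suppose that $u=-G_0Wu$ in either space. If $u\in X$, then $Wu\in L^{4/3}$, so $u\in L^4$ and $Wu\in L^{4/3}\cap L^4$. In both cases, therefore, $u$ is bounded and tends to zero at infinity. Pairing with $f_k$ gives
$$0=\la f_k,u\ra+\la\psi_k,Wu\ra=\la\phi_k,u\ra.$$
Thus $\Pi u=0$ and $u\in\cN$, and then $u=0$. So $1+G_0W$ is invertible on both spaces, and the first claim follows for small $h_0$. The second follows because $\|G_0(W-W_*)\|_{L^\infty\to L^\infty}\les h^{3\eps}$ and, by \eqref{R0small}, $(R_0-G_0)W_*=\tO(h^{3\eps}\ell)$ on $L^\infty(B_{8/h})$. In both ranges the $L^1$ claim follows by transposition.
\end{proof}

\section{The regularized resolvent}\label{sec:reg}

Put $\cR_N=(1+R_0W_N)^{-1}R_0$ and $\cR=\cR_\infty$. These operators are symmetric for $\la\cdot,\cdot\ra$, they satisfy the usual resolvent identities, and $\cR_N\to\cR$ as $N\to\infty$. For $h>h_0$ we have $\cR=R$.

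An \emph{atom} centered at $y$ is a real function $g$ with $|g|\le\one_{\{|x-y|<1\}}$. A \emph{source} is an atom, to which we assign order zero, or, when $h\le h_0$, one of the $\phi_j$, to which we assign center $0$ and order $m_j$. The goal of this section is the following.

\begin{prop}\label{prop:reg}
If $g,g'$ are sources with centers $y,y'$ and orders $m,m'$, then
\begin{align}
\la(\cR-\cR_*)g,g'\ra&=\cO(h^{2+\eps+m+m'}),\label{far}\\
\im\la\cR g,g'\ra&=\cO(h^{2+m+m'}).\label{density}
\end{align}
\end{prop}

We first describe $\cR_*g=R_0q$, where $q=(1+W_*R_0)^{-1}g$.

\begin{lemma}\label{lem:atom}
If $g$ is an atom, then $q=g-n$, where $n$ is supported in $B_*$ and $n=e^{i\lambda|y|}\tO(\la hy\ra^{-3/2})$ in $L^1\cap L^\infty$.
\end{lemma}

\begin{proof}
We have $n=(1+W_*R_0)^{-1}W_*R_0g=W_*(1+R_0W_*)^{-1}R_0g$. By \eqref{R0large}, on $B_*$,
$$R_0g=\tO(\la x-y\ra^{-2})\ \text{ if }|y|\le4N_*,\qquad R_0g=e^{i\lambda|y|}\tO(h^2\la hy\ra^{-\frac32})\ \text{ otherwise}.$$
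Since $\int\la x\ra^{-\beta}\la x-y\ra^{-2}dx\les1$ and $h^2\int_{B_*}\la x\ra^{-\beta}dx\les1$, Lemma~\ref{lem:inv} gives the claim.
\end{proof}

For $h\le h_0$ put
$$f_k^*=\one_{B_*}f_k,\qquad e_k=R_0f_k^*-\psi_k,\qquad n_k=W_*(1+R_0W_*)^{-1}e_k.$$
Since $W_*\psi_k=\phi_k-f_k^*$, we have $(1+R_0W_*)\psi_k=R_0\phi_k-e_k$. Therefore
\begin{equation}\label{phi}
\cR_*\phi_k-\psi_k=(1+R_0W_*)^{-1}e_k,\qquad q_k:=(1+W_*R_0)^{-1}\phi_k=f_k^*-n_k.
\end{equation}

\begin{lemma}\label{lem:phi}
On $B_{8/h}$ we have $e_k=\lambda^2\big(G_1f_k+\gamma(\lambda)\delta_{k0}\big)+E_k$, with the following bounds. Those for $n_k$ are in $L^1\cap L^\infty$.
$$\begin{array}{c|c|c|c|c}
m_k&G_1f_k&E_k&e_k&n_k\\ \hline
0&O(\log(2+|x|))&\tO(h^{2+2\eps}\la x\ra^{2\eps})&\tO(h^2\ell)&\tO(h^{2\eps})\\
1&O(\la x\ra^{-1})&\tO(h^3)&\tO(h^2\la x\ra^{-1})&\tO(h^{1+2\eps})\\
2&O(\la x\ra^{-2})&\tO(h^4\ell)&\tO(h^2\la x\ra^{-2}+h^4\ell)&\tO(h^2)
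\end{array}$$
If $m_k\ge1$, then $\la f_j,G_1f_k\ra=\delta_{jk}$ for all $j$.
\end{lemma}

\begin{proof}
The bound for $G_1f_0$, and the local boundedness of every $G_1f_k$, are clear from \eqref{modes}. Let $m_k\ge1$ and $|x|\ge1$. As $\int f_k=0$, we may replace $\log|x-z|$ by $\log(|x-z|/|x|)$. The region $|z|<|x|/2$ contributes $O(|x|^{-m_k})$ by \eqref{moment}, and its complement contributes $O(|x|^{-m_k-3\eps})$. Since $-\Delta G_1=G_0$, Liouville's theorem now gives $G_1f_k=G_0\psi_k$. Hence $\la f_j,G_1f_k\ra=\la\psi_j,\psi_k\ra=\delta_{jk}$.

By \eqref{R0small},
$$E_k=G_2f_k^*-(G_0+\lambda^2G_1+\lambda^2\gamma)(f_k-f_k^*).$$
The second term is $\tO(h^{2+m_k+3\eps}\ell)$ by \eqref{modes}. For the first term we use $G_2=\tO(h^2(hr)^{2\eps})$ if $m_k=0$, and \eqref{moment} if $m_k=1$. If $m_k=2$ we repeat the proof of \eqref{moment}. The Taylor polynomial contributes $\tO(h^4)$, and the remainder is bounded by
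$$h^4|z|^2\int_0^1\big(1+\big|\log h|x-sz|\big|\big)\,ds\les h^4|z|^2\big(\ell+\big|\log|z|\big|\big).$$
Integrating against $|f_k(z)|$ gives $\tO(h^4\ell)$.

The bounds for $e_k$ follow. They show that $W_*e_k$ is $\tO(h^{3\eps}\ell)$, $\tO(h^{1+3\eps})$, $\tO(h^2)$ in $L^1$ in the three cases. Since also $n_k=(1+W_*R_0)^{-1}W_*e_k$, Lemma~\ref{lem:inv} gives the last column.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $g$ be a source with center $y$ and order $m$. Outside $B_*$, $\cR_*g$ is a sum of at most three functions $e^{i\lambda\theta(x)}a(\lambda,x)$, where $\theta$ is real, $|\theta(x)-|y||\le|x|$, and
\begin{equation}\label{amp}
a=\tO\big(\ell^{\frac12}h^m(hM)^{\frac12}\la y/M\ra^{-\frac32}\big)\quad\text{in }L^2(\Omega_M),\qquad M\ge N_*.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\|\Lambda\|_{L^1(r<1)}\les1$ and $\|\Lambda\|_{L^2(1<r<CM)}\les(\ell hM)^{1/2}$. For an atom $g$, the term $R_0g$ has $\theta=|x-y|$ and $a=\tO(\Lambda(\la x-y\ra))$. This gives \eqref{amp} on considering $|y|\le8M$ and $|y|>8M$ separately.

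For the other terms take $\theta=|x|+|y|$. If $z\in B_*$, then $e^{-i\lambda|x|}R_0(x-z)=\tO(\Lambda(|x-z|))$. Young's inequality and the $L^1\cap L^\infty$ bounds above therefore handle $R_0n$, $R_0n_k$ and $R_0(f_k^*\one_{|z|>N_*/2})$. Here we use $\la hy\ra\gtrsim\la y/M\ra$. Finally, \eqref{R0large} and \eqref{moment} give
$$e^{-i\lambda|x|}R_0(f_k\one_{|z|<N_*/2})=\tO(h^{m_k+\frac12}|x|^{-\frac32}),\qquad|x|\ge N_*.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Let $N\ge N_*$ and $S=hN\gtrsim1$. Write $\|k\|_S$ for the infimum of $\int(1+|s|/S)^{3/2}d|\nu|$ over the representations \eqref{rep}. This norm is submultiplicative. Extending $k(h\mu)$ to $\R$ and using Cauchy--Schwarz, we find
\begin{equation}\label{Snorm}
\|k\|_S\les\|k(h\,\cdot)\|_{H^1[\frac12,2]}+S^{-2}\|k(h\,\cdot)\|_{H^3[\frac12,2]},\qquad\|e^{i\lambda L}\|_S\les\la L/N\ra^{\frac32}.
\end{equation}
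We claim that
\begin{equation}\label{shell}
\Big(\int_{\Omega_N}\|\cR_{N'}g(x)\|_S^2\,dx\Big)^{\frac12}\les\ell^{\frac12}h^mS^{\frac12},\qquad N'\in\{N,2N\}.
\end{equation}
Write
$$\cR_{N'}g=\cR_*g-\cR_{N'}V\one_{B_{N'}\setminus B_*}\cR_*g.$$
The first term satisfies \eqref{shell} by Lemma~\ref{lem:wave} and \eqref{Snorm}. In the second term, each summand $e^{i\lambda\theta}a$ from Lemma~\ref{lem:wave} contributes $-e^{i\lambda(|x|+|y|)}b$, where
$$b=(1+K\widehat W)^{-1}Ku,\qquad u=V\one_{B_{N'}\setminus B_*}e^{i\lambda(\theta-|x|-|y|)}a,\qquad\widehat W=e^{-i\lambda|x|}W_{N'}e^{i\lambda|x|}.$$
Put $c_N=\ell^{1/2}h^m\la y/N\ra^{-3/2}$, and let $j\le3$. By \eqref{amp}, $\|D^ju\|_{L^2(\Omega_M)}\les c_NM^{-\beta}(hM)^{j+1/2}$ for $N_*\le M<N'$. Lemma~\ref{lem:K} and $\beta>2$ give
\begin{align*}
\|D^j(Ku)\|_Y&\les c_Nh^{\frac12}\sum_{N_*\le M<N'}M^{2-\beta}(hM)^{j-1}\les c_Nh^{\frac12}S^{(j-1)_+},\\
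\|D^j(K\widehat W)\|_{Y\to Y}&\les\sum_{1\le M\le N'}M^{2-\beta}\la hM\ra^{j-1}\les S^{(j-1)_+}.
\end{align*}
By Lemma~\ref{lem:inv} and the Leibniz rule, the second bound also holds for $(1+K\widehat W)^{-1}$. Hence
$$\|D^jb\|_{L^2(\Omega_N)}\les c_NS^{\frac12+(j-1)_+}.$$
Now \eqref{Snorm} and Fubini's theorem give \eqref{shell}, since the phase costs only the factor $\la y/N\ra^{3/2}$.

Next,
$$\la(\cR_{2N}-\cR_N)g,g'\ra=-\int_{\Omega_N}V\,(\cR_Ng)(\cR_{2N}g')\,dx.$$
By \eqref{shell}, the $S$-norm of this function is $\les\ell h^{m+m'}N^{-\beta}S=\ell h^{\beta+m+m'}S^{1-\beta}$. Sum over $N\ge N_*$. The resulting measure has total mass $\les\ell h^{\beta+m+m'}$, and its mass on $|s|>T$ is bounded by this quantity times
$$\sum_{S\gtrsim1}S^{1-\beta}\min\big(1,(S/T)^{\frac32}\big)\les T^{\frac12}\rho(T)\le h^{-\eps}w_h(T).$$
Since $\ell h^{\beta-\eps}\les h^{2+\eps}$, this proves \eqref{far}.

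It remains to prove \eqref{density} for $\cR_*$. The identity
$$\cR_*-\overline{\cR_*}=(1+\overline{R_0}W_*)^{-1}(R_0-\overline{R_0})(1+W_*R_0)^{-1}$$
gives
\begin{equation}\label{optical}
\im\la\cR_*g,g'\ra=\la\Gamma q,\overline{q'}\ra.
\end{equation}
By \eqref{Gamma}, $\nabla^n\Gamma=\tO(h^{2+n})$ for $hr\les1$, while for $hr\gtrsim1$ we can apply \eqref{R0large} to $R_0$ and $\overline{R_0}$. Let $x,x'$ range over balls of radius $O(1/h)$ whose centers are at distance $L$. On this set
$$\Gamma(x-x')=\sum_\pm e^{\pm i\lambda L}\la hL\ra^{-\frac32}F_\pm,\qquad\nabla_{x,x'}^nF_\pm=\tO(h^{2+n}).$$
Insert $q=g-n$ or $q=f_k^*-n_k$ in \eqref{optical}, and likewise for $q'$. Each term has $L\in\{0,|y|,|y'|,|y-y'|\}$. Each $f_k^*$ gains $h^{m_k}$ by \eqref{moment}, and each $n_k$ gains $h^{m_k}$ by Lemma~\ref{lem:phi}. Lemmas~\ref{lem:atom} and \ref{lem:osc} i) then show that every term is $\cO(h^{2+m+m'})$.
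\end{proof}

\section{Resonances and eigenvalues at zero}\label{sec:zero}

Let $J=\{j:m_j\le1\}$, so that $|J|=d$. Define
$$Qg=g-\sum_{j\in J}\la\psi_j,g\ra\phi_j,\qquad C_{jk}(t)=\la\cU_t\phi_j,\phi_k\ra,\quad j,k\in J.$$
Theorem~\ref{thm:main} will be deduced from the following estimates.

\begin{theorem}\label{thm:atoms}
Let $g,g'$ be atoms, $m_j=m_k=1$ and $t>2$. Uniformly in the atoms,
\begin{gather}
|\la\cU_tQg,Qg'\ra|\les\rho(t),\qquad|\la\cU_t\phi_0,Qg\ra|\les\frac1{t\log t},\qquad|\la\cU_t\phi_j,Qg\ra|\les t^{-\frac32},\label{QQ}\\
C_{00}=\frac{16\pi^2}{\log t}+O\Big(\frac1{\log^2t}\Big),\qquad|C_{0j}|\les\frac1{t^{1/2}\log t},\qquad C_{jk}=\frac{i\,p_j\cdot p_k}{64\pi^2t}+O\Big(\frac1{t\log t}\Big).\label{C}
\end{gather}
\end{theorem}

For $h\le h_0$ put
$$u_j(g)=\lambda^{-2}\la\cR\phi_j-\psi_j,g\ra,\qquad A_{jk}=u_k(\phi_j),\qquad\widetilde\gamma(\lambda)=\gamma(\lambda)+\la f_0,G_1f_0\ra.$$
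The matrix $A$ is indexed by the whole basis of $\cN$. It is symmetric, and $1/\widetilde\gamma=\tO(1/\ell)$.

\begin{lemma}\label{lem:A}
For an atom $g$ we have $u_0(g)=\cO(\ell)$, and $u_j(g)=\cO(1)$ for $j\ne0$. If $h_0$ is small, then $A$ is invertible and
\begin{equation}\label{Ainv}
h^{m_j}(A^{-1})_{jk}=\begin{cases}\widetilde\gamma^{-1}\delta_{j0}+\cO(h^\eps),&k=0,\\ h\delta_{jk}+\cO(h/\ell),&m_k=1,\\ \cO(h^2),&m_k=2.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{far}, we may replace $\cR$ by $\cR_*$ in $u_j(g)$. If $|y|\le4/h$, the bounds follow from \eqref{phi} and Lemmas~\ref{lem:inv} and \ref{lem:phi}. If $|y|>4/h$, then $|\la\psi_j,g\ra|\les h^2$ and $\la R_0q_j,g\ra=e^{i\lambda|y|}\tO(h^2\la hy\ra^{-3/2})$, so $u_j(g)=\cO(1)$.

By \eqref{phi}, $\la\phi_j,\cR_*\phi_k-\psi_k\ra=\la f_j^*-n_j,e_k\ra$. Also $\la n_j,e_k\ra=\la e_j,n_k\ra$ by symmetry. Thus \eqref{far} gives
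$$\lambda^2A_{jk}=\la f_j^*,e_k\ra-\la e_j,n_k\ra+\cO(h^{2+\eps+m_j+m_k}).$$
We insert Lemma~\ref{lem:phi}. If $m_k\ge1$, then $\la f_j^*,G_1f_k\ra=\delta_{jk}+O(h^{m_k})$. It follows that $A_{jk}=\delta_{jk}+\cO(h)$ for $m_k=1$, and $A_{jk}=\delta_{jk}+\cO(h^2\ell)$ for $m_k=2$. If $j=k=0$, we use $\la x\ra^{2\eps}f_0\in L^1$ and obtain $A_{00}=\widetilde\gamma+\cO(h^\eps)$.

By the symmetry of $A$, we therefore have $A=A_0+A_1$, where $A_0=\operatorname{diag}(\widetilde\gamma,1,\dots,1)$ and the $k$th column of $A_1$ is $\cO(h^\eps)$, $\cO(h)$, $\cO(h^2\ell)$ for $m_k=0,1,2$. By Lemma~\ref{lem:osc} i),
$$A^{-1}=A_0^{-1}-A_0^{-1}(1+A_1A_0^{-1})^{-1}A_1A_0^{-1},\qquad(1+A_1A_0^{-1})^{-1}=\cO(1).$$
The leftmost factor $A_0^{-1}$ supplies $\cO(1/\ell)$ in row zero, and \eqref{Ainv} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
We estimate the spectral density in \eqref{Stone}. For the finitely many $h>h_0$, the functions $Qg$ and $\phi_j$ are bounded combinations of atoms, and $\eta_h\approx1$. So \eqref{density} shows that all the densities below are $\cO(1)$ there, which is sufficient.

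Let $h\le h_0$ and put $g^\#=g+\Pi Rg$. The resolvent identity gives $Rg=\cR g^\#$ and
$$R-\overline R=(1+\overline R\Pi)(\cR-\overline\cR)(1+\Pi R).$$
Hence, for real $g,g'$,
\begin{equation}\label{sharpform}
\im\la Rg,g'\ra=\big\la(\im\cR)g^\#,\overline{g'^\#}\big\ra.
\end{equation}
Pair $Rg=\cR g^\#$ with $\phi_j$ and use $\la\cR\phi_j,\phi_k\ra=\delta_{jk}+\lambda^2A_{jk}$. This yields
\begin{equation}\label{coeff}
\la\phi_j,Rg\ra=-\sum_k(A^{-1})_{jk}\big(\lambda^{-2}\la\psi_k,g\ra+u_k(g)\big).
\end{equation}
Consequently
\begin{gather*}
\phi_k^\#=-\lambda^{-2}\sum_j(A^{-1})_{jk}\phi_j,\\
(Qg)^\#=g-\sum_{j,k}(A^{-1})_{jk}u_k(g)\phi_j+\sum_{m_k=2}\la\psi_k,g\ra\phi_k^\#.
\end{gather*}
Put $\widetilde\phi_j=h^{-m_j}\phi_j$. For an atom $g$ and for $m_k=1$, Lemma~\ref{lem:A} gives
\begin{gather*}
(Qg)^\#=g+\sum_j\cO(1)\widetilde\phi_j,\qquad\phi_0^\#=\sum_j\cO(h^{-2}\ell^{-1})\widetilde\phi_j,\\
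\phi_k^\#=-\lambda^{-2}h\,\widetilde\phi_k+\sum_j\cO(h^{-1}\ell^{-1})\widetilde\phi_j.
\end{gather*}
In the first formula, the logarithm in $u_0(g)$ is cancelled by column zero of $A^{-1}$. By \eqref{density}, the form $\la(\im\cR)\cdot,\cdot\ra$ is $\cO(h^2)$ on any two of $g,g',\widetilde\phi_j$. So for $m_j=1$, \eqref{sharpform} shows that the densities for the pairs
$$(Qg,Qg'),\qquad(\phi_0,Qg),\qquad(\phi_j,Qg),\qquad(\phi_0,\phi_j)$$
are $\cO(h^2)$, $\cO(\ell^{-1})$, $\cO(h)$, $\cO(h^{-1}\ell^{-1})$ respectively. Lemma~\ref{lem:osc} ii) gives \eqref{QQ} and the bound for $C_{0j}$.

For $m_j=m_k=1$, the same formulas together with \eqref{far} and \eqref{optical} give
$$\im\la R\phi_j,\phi_k\ra=\lambda^{-4}\la\Gamma q_j,\overline{q_k}\ra+\cO(1/\ell).$$
By \eqref{modes} and Lemma~\ref{lem:phi}, $\int e^{-i\lambda\omega\cdot x}q_j\,dx=-i\lambda\omega\cdot p_j+\tO(h^{1+2\eps})$. Since $\int_{S^3}(\omega\cdot p_j)(\omega\cdot p_k)\,d\omega=\frac{\pi^2}2p_j\cdot p_k$, formula \eqref{Gamma} shows that the density is $\frac{p_j\cdot p_k}{64\pi}+\cO(1/\ell)$. The asymptotics of $C_{jk}$ follow from $\int_0^\infty e^{it\lambda^2}\lambda\chi(\lambda^2)\,d\lambda=\frac i{2t}+O(t^{-2})$.

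Finally, \eqref{coeff} and \eqref{Ainv} give $\im\la R\phi_0,\phi_0\ra=-\lambda^{-2}\im\widetilde\gamma^{-1}+\cO(h^{\eps-2})$. So for some real $c$,
$$C_{00}=8\pi^2\int_0^\infty\frac{e^{it\lambda^2}\chi(\lambda^2)\,d\lambda}{\lambda\big((\log\lambda-c)^2+\pi^2/4\big)}+O(t^{-\eps/2}).$$
On $\lambda<t^{-1/2}$ replace the numerator by $1$, and on $\lambda>t^{-1/2}$ integrate by parts once. Both errors are $O(\log^{-2}t)$, and the main term is $16\pi^2/\log t+O(\log^{-2}t)$.
\end{proof}

Let $Z$ be the diagonal $J\times J$ matrix with $Z_{00}=(\log t)^{1/2}$ and $Z_{jj}=t^{1/2}$ for $m_j=1$. By \eqref{C} and the independence of the $p_j$, the matrix $ZCZ$ converges to an invertible block diagonal matrix. Therefore
\begin{equation}\label{Cinv}
\|Z^{-1}C^{-1}Z^{-1}\|\les1\qquad\text{for large }t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Trotter product formula gives
\begin{equation}\label{heat}
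0\le e^{-sH}(x,y)\le e^{s\|V\|_\infty}(4\pi s)^{-2}e^{-|x-y|^2/4s}.
\end{equation}
Hence $e^{-H}(\cdot,y)$ is a combination of atoms whose coefficients are bounded in $\ell^1$, uniformly in $y$. If $B$ is bounded on $L^2$, up to linear combinations of the $\psi_j\otimes u$ and $u\otimes\psi_j$ with $u\in L^2+\cN$, it follows that
\begin{equation}\label{atomic}
\|e^{-H}Be^{-H}\|_{L^1\to L^\infty}\les\sup_{g,g'\text{ atoms}}|\la Bg,g'\ra|.
\end{equation}
Also $e^{-H}\psi_j=\psi_j$, by uniqueness of bounded solutions of the heat equation. Now $\cU_t=e^{-H}\cU'_te^{-H}$, where $\cU_t'$ is defined with the cut-off $e^{2E}\chi(E)$. It therefore suffices to prove the assertions for pairs of atoms and an arbitrary admissible cut-off, and we drop the prime. We may assume that $t$ is large, since $\cU_t$ is uniformly bounded on $L^2$.

Define
$$F_t=\sum_{j,k\in J}(C^{-1})_{jk}\,\cU_t\phi_j\otimes\cU_t\phi_k.$$
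The operator $\cU_t-F_t$ is symmetric and annihilates $\phi_j$ for $j\in J$. Thus
$$\la(\cU_t-F_t)g,g'\ra=\la\cU_tQg,Qg'\ra-\sum_{j,k\in J}(C^{-1})_{jk}\la\cU_t\phi_j,Qg'\ra\la\cU_t\phi_k,Qg\ra.$$
By \eqref{QQ}, the first term is $O(\rho(t))$, and $Z_{jj}\la\cU_t\phi_j,Qg\ra=O(t^{-1})$ for every $j\in J$. By \eqref{Cinv} the sum is $O(t^{-2})$. This proves \eqref{main}.

The bounds \eqref{QQ} also give
$$\la\cU_tg,g'\ra=\sum_{j,k\in J}C_{jk}\la\psi_j,g\ra\la\psi_k,g'\ra+O\Big(\frac1{t\log t}\Big).$$
With \eqref{C}, this proves the expansions in i) and ii). For the last claim in i), use the operator $C_{00}^{-1}\cU_t\phi_0\otimes\cU_t\phi_0$ and repeat the argument with $Q_0g=g-\la\psi_0,g\ra\phi_0$ in place of $Qg$. By Theorem~\ref{thm:atoms}, $\la\cU_tQ_0g,Q_0g'\ra=O(t^{-1})$ and $\la\cU_t\phi_0,Q_0g\ra=O(t^{-1/2}/\log t)$. So the error is $O(t^{-1})$.
\end{proof}

\section{The wave equation with potential}\label{sec:wave}

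\begin{proof}[Proof of Theorem~\ref{thm:wave}]
Let $B$ be either operator, with the cut-off $e^{2E}\chi(E)$, and let $Q^T$ be the transpose of $Q$. Then $B-Q^TBQ$ has rank at most $2d$. By \eqref{atomic} it suffices to bound $\la BQg,Qg'\ra$ for atoms $g,g'$. This is given by \eqref{Stone} with $e^{it\lambda^2}\lambda$ replaced by $\lambda\cos t\lambda$ or $\sin t\lambda$, and we showed above that the density is $\cO(h^2)$.

The piece at scale $h$ is always $O(h^3)$. For $ht\ge4$, the $\mu$ integral decays rapidly in $|s\pm ht|$, so the piece is
$$\les h^3w_h(ht)\les h^{\frac32}t^{\frac12}\rho(t).$$
Summing over $h\le h_1$ proves the theorem.
\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} i)]
The upper bounds, and the lower bound for $n<d_0$, follow from Theorem~\ref{thm:main}. If $F$ has rank less than $d$, then the matrix $(\la F\phi_j,\phi_k\ra)_{j,k\in J}$ is singular. Since $\|C^{-1}\|\les t$ by \eqref{Cinv}, we get $\|\cU_t-F\|_{L^1\to L^\infty}\gtrsim t^{-1}$.

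Now let $n$ be arbitrary. The operator $\chi(H)P_{ac}$ has infinite rank, so it is injective on some space $\mathcal E\subset C_c^\infty$ of dimension $n+1$. For $u\in C_c^\infty$, energy conservation bounds $\|\nabla e^{itH}u\|_2$, and hence $\|xe^{itH}u\|_2\les_ut$. By density,
$$\lim_{c\to\infty}\sup_{t>2}\|e^{itH}u\|_{L^2(|x|>ct)}=0\qquad\text{for every }u\in L^2.$$
As $\mathcal E$ is finite dimensional, there is $c$ with $\|\cU_tf\|_{L^2(|x|<ct)}\gtrsim\|f\|_1$ for all $f\in\mathcal E$ and $t>2$. Thus $\|\cU_tf\|_\infty\gtrsim t^{-2}\|f\|_1$ on $\mathcal E$. Every operator of rank at most $n$ annihilates a nonzero element of $\mathcal E$, so $\sigma_n(t)\gtrsim t^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} ii)]
\emph{Step 1: analyticity in the coupling constant.} Let $V$ be real with $|V|\le\la x\ra^{-\beta}$, and let $\kappa$ be complex with $|\kappa|<\kappa_0$, where $\kappa_0=\kappa_0(\beta,\chi)$ is small. Put
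$$R_\kappa^+=(1+\kappa R_0V)^{-1}R_0,\qquad R_\kappa^-=(1+\kappa\overline{R_0}V)^{-1}\overline{R_0}.$$
Section~\ref{sec:reg} applies to atoms with $W=\kappa V$ and $N_*=\max(1,1/h)$. The inverses in Lemma~\ref{lem:inv} are now Neumann series, and in \eqref{optical} the function $q'$ is formed with $\bar\kappa$. Therefore $\frac1{2i}\la(R_\kappa^+-R_\kappa^-)g,g'\ra=\cO(h^2)$ uniformly in $\kappa$ and $V$.

Inserting this density in \eqref{Stone} defines an analytic function $\Phi_t(\kappa;g,g')=O(\rho(t))$. For real $\kappa$, zero is regular for $-\Delta+\kappa V$, and $\Phi_t$ is the matrix element of its evolution $\cU_t$. We have $\Phi_t(0)=O(t^{-2})=o(\rho(t))$. The derivative $\cB_t(V;g,g')=\partial_\kappa\Phi_t(0;g,g')$ is linear in $V$. Cauchy's estimate, applied with any exponent $2<\beta'<3$, gives
\begin{equation}\label{born}
|\cB_t(V;g,g')|\les\rho_{\beta'}(t)\|\la x\ra^{\beta'}V\|_\infty.
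\end{equation}

\emph{Step 2: the first Born term.} Let $g,g'$ be the indicator functions of the unit balls about $y,y'$. Put $r=|z-y|$, $r'=|z-y'|$ and $L=r+r'$. By the mean value property, $R_0g(z)=c(\lambda)R_0(z-y)$ for $r>1$, where $c$ is real and smooth and $c(0)>0$. For $V$ compactly supported away from the two balls, $\cB_t=\int Vb\,dz$ with
$$b(z)=-\frac2\pi\int_0^\infty e^{it\lambda^2}\lambda\chi(\lambda^2)c(\lambda)^2\,\im\big[R_0(z-y)R_0(z-y')\big]\,d\lambda.$$
Suppose that $t^{1/2}\les r\les t$ and $r'\approx t$. By \eqref{R0large} and integration by parts, the frequencies $h\ll L/t$ contribute
$$\les(rr')^{-\frac32}\sum_hh^2\la ht\ra^{-3}\les(rr')^{-\frac32}t^{-2}.$$
For the remaining frequencies we use the Hankel asymptotics and stationary phase at $\lambda=L/2t$. With $\Theta(\lambda)=\lambda^2c(\lambda)^2\chi(\lambda^2)$ and a constant $c_0\ne0$, we obtain uniformly as $t\to\infty$
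\begin{equation}\label{b}
b(z)=c_0t^{-\frac12}(rr')^{-\frac32}e^{-iL^2/4t}\big(\Theta(L/2t)+o(1)\big).
\end{equation}

\emph{Step 3: a potential adapted to one time.} Fix $n\geq1$ and distinct $\lambda_1,\dots,\lambda_n>0$ with $\Theta(\lambda_k)\ne0$. Let $\mathbf e=(1,0,0,0)$. For $1\le j,k\le n$, let $g_j$ and $g_k'$ be the indicator functions of the unit balls about
$$y_j=jt^{\frac14}\mathbf e,\qquad y_k'=2\lambda_kt\,\mathbf e.$$
Put $L_{jk}=|z-y_j|+|z-y_k'|$ and $\varphi_{jk}=L_{jk}^2/4t$. Take a smooth function $0\le\zeta\le1$, not identically zero, with compact support in $\{1<|z|<2,\ |z_1|<|z|/2\}$. For a small $\delta=\delta(n)$ define
$$V_{t,n}(z)=\frac1n\sum_{l=1}^n\cos\varphi_{ll}(z)\sum_{t^{1/2}\le N\le\delta t}N^{-\beta}\zeta(z/N).$$
Then $|V_{t,n}|\les\la z\ra^{-\beta}$ with an absolute constant. On the support of $V_{t,n}$,
$$\frac{L_{jk}}{2t}=\lambda_k+O(\delta)+o(1),\qquad\nabla\varphi_{jk}=\lambda_k\Big(\frac z{|z|}-\mathbf e\Big)+O(\delta)+o(1),\qquad|\nabla^2\varphi_{jk}|\les\frac1{|z|}.$$

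By \eqref{b}, the entry $\cB_t(V_{t,n};g_j,g_k')$ is, up to $o(\rho(t))$, a sum of integrals with phases $\pm\varphi_{ll}-\varphi_{jk}$. After the scaling $z=Nz'$, their amplitudes are $O(t^{-2}N^{5/2-\beta})$ in $C^1$. Note that
$$t^{-2}\sum_{t^{1/2}\le N\le\delta t}N^{\frac52-\beta}\approx\rho(t).$$
If the sign is $-$, or if $l\ne k$, the scaled phase has gradient $\gtrsim N$ and Hessian $O(N)$. If the sign is $+$ and $l=k\ne j$, the scaled phase is
$$\varphi_{kk}-\varphi_{jk}=t^{\frac14}\Big((j-k)\lambda_k\frac{z_1'}{|z'|}+O(\delta)+o(1)\Big),$$
with errors in $C^2$. The gradient of $z_1'/|z'|$ does not vanish on the support of $\zeta$. In all these cases one integration by parts gains a factor $t^{-1/4}$. In the remaining case $j=k=l$ the phase vanishes, and the amplitude has constant argument. Hence the matrix $\rho(t)^{-1}\cB_t(V_{t,n};g_j,g_k')$ has off-diagonal entries $o(1)$ and diagonal entries of modulus $\approx_n1$.

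\emph{Step 4: a single potential.} Let the sequence $n_m$ take every positive integer value infinitely often, and put $V=c\sum_mV_{t_m,n_m}$ with a small absolute constant $c$. Choose $t_m$ to increase so fast that the supports are disjoint and the other summands contribute $o(\rho(t_m))$ to $\cB_{t_m}$. This is possible by \eqref{born}. For the earlier summands, which have compact support, use $\beta'=\frac{11}4$. For the later ones, which are supported in $|z|\ge t_{m+1}^{1/2}$, use any $\beta'\in(2,\beta)$.

Fix $n$. By Montel's theorem, along a subsequence with $n_m=n$ the matrices $\rho(t_m)^{-1}\Phi_{t_m}(\kappa;g_j,g_k')$ converge to an analytic matrix $\kappa\cB+O(\kappa^2)$. By Step 3, $\cB$ is invertible. So the limit is singular for at most countably many $\kappa$. Choose a real $\kappa$ outside these sets for all $n$. For the potential $\kappa V$, testing on $g_j$ and $g_k'$ shows that $\sigma_{n-1}(t_m)\gtrsim_n\rho(t_m)$ along the $n$th subsequence.
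\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} iii)]
Let $\psi=\la x\ra^{-2}\big(\log(2+|x|^2)\big)^{-3/4}$ and $V=\Delta\psi/\psi=O(\la x\ra^{-2})$. Since $\psi\in L^2$ is positive, $H\ge0$ and $\psi$ spans its kernel. The rest of the spectrum is absolutely continuous \cite{Agmon,Kato}. Take a real $\phi\in C_c^\infty$ with $\la\phi,\psi\ra=\|\psi\|_2^2$, so that
$$e^{-sH}\phi=\psi+e^{-sH}P_{ac}\phi.$$
By \eqref{heat}, $\|e^{-sH}\phi\|_{L^2(|x|>cs)}\les e^{-s}$ if $c$ is large. Thus for large $s$,
$$\|e^{-sH}P_{ac}\phi\|_2^2\gtrsim\|\psi\|^2_{L^2(|x|>cs)}\approx(\log s)^{-\frac12}.$$
On the other hand, the spectral theorem and $|1-\chi(E)|\les|E|$ give
$$\|e^{-sH}P_{ac}\phi\|_2^2=\frac1\pi\int_\R\frac{2s}{4s^2+t^2}\la\cU_t\phi,\phi\ra\,dt+O(s^{-1}).$$
Negative times correspond to complex conjugation. So the bound $\|\cU_t\|_{L^1\to L^\infty}\les1/\log t$ would make the right side $O(1/\log s)$, a contradiction.
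\end{proof}

\section{Zero energy solutions of $-\Delta+V$}\label{sec:spec}

The description of $\cN$ by moments is standard for rapidly decaying potentials, see \cite{Jen,EGG}. We check it for $2<\beta<3$. Note that every $L^2$ solution of $H\psi=0$ lies in $\cN$, by \eqref{heat} and $\psi=e^{-H}\psi$.

\begin{lemma}\label{lem:modes}
The space $\cN$ is finite dimensional. Let $\psi\in\cN$ and $f=-V\psi$. Then $\psi=G_0f$. If $m\in\{0,1,2\}$ and the moments of $f$ of order less than $m$ vanish, then $|\psi|\les\la x\ra^{-2-m}$. Moreover $\psi\in L^2$ if and only if $\int f=0$. Consequently $d_0\le1$, $d_1\le4$, and $\cN$ has a basis with the properties listed at \eqref{modes}.
\end{lemma}

\begin{proof}
The function $\psi-G_0f$ is harmonic and tends to zero, so it vanishes. Since $G_0V$ is compact on $L^\infty$, $\cN$ is finite dimensional.

Suppose that $|F|\les\la x\ra^{-2-a}$ with $a>0$ and $a\ne2+m$. If $m\ge1$, suppose also that $a>1+m$ and that the moments of $F$ of order less than $m$ vanish. Then
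\begin{equation}\label{boot}
|G_0F|\les\la x\ra^{-\min(a,2+m)}.
\end{equation}
Indeed, for $|x|\geq1$ the region $|z|>|x|/2$ contributes $O(|x|^{-a})$. On $|z|<|x|/2$, expand $|x-z|^{-2}$ in $z$ with a remainder of order $m$. The truncated moments contribute $O(|x|^{-a})$, and the remainder contributes $O(|x|^{-\min(a,2+m)})$.

Apply \eqref{boot} repeatedly to $F=f$, decreasing $a$ slightly when it equals $2+m$. Each application improves the decay of $\psi$ by almost $\beta-2$, until $\la x\ra^{-2-m}$ is reached. This proves the bounds for $m=0,1,2$ in turn. Next apply \eqref{boot} with $m=1$ to $f$ minus a radial bump function with the same integral. This gives
$$\psi(x)=\frac1{4\pi^2|x|^2}\int f+O(|x|^{-\beta}),\qquad|x|\to\infty,$$
and hence the criterion for $\psi\in L^2$.

Finally, choose a real orthonormal basis of the eigenfunctions with $\int xf=0$, and give these order two. Extend it to a real orthonormal basis of $\cN\cap L^2$, and give the $d_1$ new elements order one. If there is a resonance, add $\psi_0$ with $\int f_0=1$. The integrals $\la\psi_0,\psi_j\ra$ converge absolutely for $j\ne0$, and we can make them vanish by subtracting eigenfunctions from $\psi_0$.
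\end{proof}

\end{document}
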